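\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Higher braid groups and critical values of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grant defined groups $G^d_s$ by generators and relations and showed that they act on the derived categories of the type $A$ higher zigzag algebras. We prove that $G^d_s$ is the fundamental group of the space of monic polynomials of degree $d+s$ for which no $d$ critical values add up to zero. It is also the fundamental group of the discriminant complement of a Gepner singularity. More generally, we give a presentation of the latter group for every sum of Gepner singularities, extending L\"onne's theorem on Brieskorn--Pham singularities. The main tool is a Hartogs principle for braid monodromy, which also gives a Sebastiani--Thom theorem for arbitrary isolated hypersurface singularities. We deduce that $G^d_s\cong G^{s-1}_{d+1}$ and that Grant's longest element is a root of a central element.
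\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

The braid group can be described by Artin's presentation, as a group of spherical twists \cite{ks,st}, or as the fundamental group of the space of polynomials without repeated roots. Grant \cite{gr} set out to build a similar theory with hereditary algebras replaced by algebras of global dimension $d$. He found relations between the spherical twists of the higher zigzag algebra $Z^d_s$ and used them to define a group $G^d_s$. This gives higher versions of the presentation and of the categorical action, but no space. Apart from some small cases \cite{gm,ser}, the groups were left unidentified.

In singularity theory the situation is reversed. An isolated hypersurface singularity $f$ has a natural generalized braid group $G(f)$, the fundamental group of the complement of the discriminant in a versal unfolding. Finding a presentation of $G(f)$ is a problem going back to Brieskorn \cite{br2}. For simple singularities one gets the Artin groups of types $ADE$ \cite{br1}, and for simple elliptic and cusp singularities one is led to van der Lek's extended Artin groups \cite{vdl}. The main result in arbitrary modality is L\"onne's presentation for the Brieskorn--Pham singularities $x_1^{a_1}+\cdots+x_r^{a_r}$ \cite{l1,l2}. It underlies his presentations for spaces of smooth projective hypersurfaces \cite{l3}.

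There are reasons to expect the two subjects to meet. L\"onne's relations have the same shape as the shortest of Grant's. Also, the higher Auslander algebras from which $Z^d_s$ is built describe Fukaya categories of symmetric powers of a disc \cite{djl} and of certain symmetric polynomials \cite{dd}. We show that $G^d_s$ is the group $G(f)$ of such a polynomial. The main difficulty is to prove that there are no further relations. The versal unfolding has $\binom{d+s-1}{d}$ parameters, and we have no usable equation for its discriminant. We get around this by showing that all relations can be read off from any two-parameter deformation, however degenerate.

\subsection{An example}

Take $d=2$ and $s=3$. A monic quintic $p$ has four critical values $v_1,\ldots,v_4$, which we order by their real parts. Consider the quintics for which the six sums $v_i+v_j$ are nonzero. Each sum gives a generator $t_{ij}$ of the fundamental group, and we match these with the six vertices of Grant's triangular quiver:
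\[
\begin{matrix}&&23&&\\ &13&&24&\\ 12&&14&&34\end{matrix}
\qquad\longleftrightarrow\qquad
\begin{matrix}&&020&&\\ &110&&011&\\ 200&&101&&002\end{matrix}
\]
Some relations are visible at once. We can arrange that $v_1+v_4=v_2+v_3$ without disturbing the order, so $t_{14}$ and $t_{23}$ commute. If the first two critical points can be made to merge, then $t_{13}$ and $t_{23}$ satisfy a braid relation.

The six sums are the critical values of $p(x_1)+p(x_2)$, regarded as a function of $a=x_1+x_2$ and $b=x_1x_2$. This function is a deformation of
\[ x_1^5+x_2^5=a(a^4-5a^2b+5b^2), \]
which is a singularity of type $D_6$. For $s=4$ we get a simple elliptic singularity of type $\widetilde E_8$ instead.

\subsection{Summary of results}

A polynomial of degree $n+1$ has $n$ critical values, counted with multiplicity. It has no repeated root precisely when none of them is zero. So for $d=1$ the following is the classical description of the braid group.

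\begin{thma}[Theorem \ref{thm:artin}]
For $d\geq1$ and $s\geq2$, the group $G^d_s$ is the fundamental group of the space of monic complex polynomials of degree $d+s$ for which no $d$ of the critical values have sum zero. Moreover, $G^d_s\cong G^{s-1}_{d+1}$.
\end{thma}

Let $f_{e,n}$ be the power sum $x_1^{n+1}+\cdots+x_e^{n+1}$, written as a function of the elementary symmetric polynomials. This is Gepner's potential for the cohomology ring of the Grassmannian of $e$-planes in $\C^n$ \cite{gep}. We write $f\oplus g$ for a sum of functions in separate variables.

\begin{thmb}[Theorems \ref{thm:pres} and \ref{thm:artin}]
Let $f=f_{e_1,n_1}\oplus\cdots\oplus f_{e_r,n_r}$. Then $G(f)$ has a presentation with $\prod_a\binom{n_a}{e_a}$ generators and the commutation, braid and triangle relations of Definition \ref{def:group}. In particular, $G(f_{d,d+s-1})\cong G^d_s$.
\end{thmb}

The singularities with all $e_a=1$ are those treated by L\"onne. We do not use his theorem, so we obtain a short new proof in this case, for a different distinguished basis. He too starts from a special family, that of Hefez and Lazzeri \cite{hl}. Our way of passing from a special family to the versal one is Theorem \ref{thm:hartogs}. It applies to every singularity, and gives the following analogue of the theorem of Sebastiani and Thom \cite{seb}.

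\begin{thmc}[Theorem \ref{thm:st}]
Let $f$ and $g$ be isolated hypersurface singularities. Then $G(f\oplus g)$ is the fundamental group of the discriminant complement in the family of sums of a deformation of $f$ and a deformation of $g$.
\end{thmc}

Finally, Grant constructed a Coxeter element $c_s$ and a longest element $w_s$ in $G^d_s$. He showed that $w_s$ acts on the derived category by a shift and an automorphism which induces a rotation $\tau$ of the quiver. We prove the corresponding statement in the group itself.

\begin{thmd}[Theorem \ref{thm:longest}]
In $G^d_s$ we have $w_s^{-1}s_yw_s=s_{\tau(y)}$ for every generator $s_y$. The element $w_s^{d+1}=c_s^{d+s}$ is central and has infinite order.
\end{thmd}

We do not decide whether the actions on derived categories are faithful. Our results turn that question into one about the monodromy of explicit singularities.

\section{Definitions and basic facts}

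\subsection{Groups of interlacing sets}

For $0\leq e\leq n$, let $P(e,n)$ be the set of subsets $I=\{i_1<\cdots<i_e\}$ of $\{1,\ldots,n\}$. Write $I\leq J$ if $i_a\leq j_a$ for all $a$, and write $I\to J$ if
\[ i_1\leq j_1<i_2\leq j_2<\cdots<i_e\leq j_e. \]
On a product $P=P(e_1,n_1)\times\cdots\times P(e_r,n_r)$ both relations are defined componentwise. We call the elements of $P$ \emph{labels}. Note that $I\leq J\leq K$ and $I\to K$ together imply $I\to J$.

We often work in one chosen factor. Then expressions such as $k\in I$ and $K+k=K\cup\{k\}$ refer to that factor, and the other components are arbitrary and are carried along unchanged.

\begin{definition}\label{def:group}
The group $\B(P)$ has generators $t_I$, for $I\in P$, and the following relations, in which $I,J,K$ are distinct:
\begin{itemize}
\item[(R1)] $t_It_J=t_Jt_I$ if neither $I\to J$ nor $J\to I$;
\item[(R2)] $t_It_Jt_I=t_Jt_It_J$ if $I\to J$;
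\item[(R3)] $t_It_Jt_Kt_I=t_Jt_Kt_It_J$ if $I\to J$, $J\to K$ and $I\to K$.
\end{itemize}
\end{definition}

If $aba=bab$ we say that $a$ and $b$ \emph{braid}, and put $a*b=aba^{-1}=b^{-1}ab$. This element conjugates $a$ to $b$. For pairwise braiding $a,b,c$ one checks directly that
\begin{equation}\label{eq:tri}
abca=bcab\iff[c,a*b]=1\iff[b,c*a]=1\iff[a,b*c]=1.
\end{equation}
Fix $k$ with $1\leq k<n$. For a set $K$ of size $e-1$ with $k,k+1\notin K$, we write
\[ m_K=m^k_K=t_{K+k}*t_{K+(k+1)}. \]

\begin{lemma}\label{lem:comm}
Let $k,k+1\notin K$ and $k,k+1\in J$. The following hold in $\B(P)$.
\begin{itemize}
\item[(i)] Let $k\notin I$. If $I\not\to J$ then $t_I$ commutes with $t_J$. If $I\not\to K+k$ and $I\not\to K+(k+1)$ then $t_I$ commutes with $m_K$.
\item[(ii)] Let $k+1\notin I$. If $J\not\to I$ then $t_I$ commutes with $t_J$. If $K+k\not\to I$ and $K+(k+1)\not\to I$ then $t_I$ commutes with $m_K$.
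\end{itemize}
\end{lemma}
\begin{proof}
If $k\notin I$ then $J\not\to I$, and $K+k\to I$ holds if and only if $K+(k+1)\to I$. So (i) follows from (R1), (R3) and \eqref{eq:tri}. If $k+1\notin I$ then $I\not\to J$, and $I\to K+k$ holds if and only if $I\to K+(k+1)$. This gives (ii).
\end{proof}

\subsection{Grant's groups}

We recall the definition from \cite[Section 4.3]{gr}. Let $s\geq2$. The quiver $Q^d_s$ has vertices $y=(y_0,\ldots,y_d)\in\Z_{\geq0}^{d+1}$ with sum $s-1$. For $k\in\Z/(d+1)$, let $\ve_k$ have entry $1$ in place $k$ and $-1$ in place $k-1$. There is an arrow $f_k$ from $y$ to $y+\ve_k$ whenever both are vertices.

The group $G^d_s$ has a generator $s_y$ for each vertex. Two generators commute if their vertices lie on no common oriented $(d+1)$-cycle. If $a_1,\ldots,a_\ell$, with $\ell\geq2$, are generators whose vertices occur in this order on such a cycle, then
\begin{equation}\label{eq:grant}
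a_1a_2\cdots a_\ell a_1=a_2\cdots a_\ell a_1a_2.
\end{equation}
The group $G^d_1$ is infinite cyclic.

Given $y$, let $m_1\leq\cdots\leq m_{s-1}$ be the list in which $j$ occurs $y_j$ times, and put $I(y)=\{m_a+a\}$. This is a bijection from the vertices to $P(s-1,d+s-1)$.

\begin{proposition}\label{prop:grant}
The assignment $s_y\mapsto t_{I(y)}$ is an isomorphism $G^d_s\cong\B(P(s-1,d+s-1))$.
\end{proposition}
\begin{proof}
Write $\ve_A=\sum_{k\in A}\ve_k$. Adding $\ve_k$, for $k\neq0$, moves one entry of the list from $k-1$ to $k$. So $I(y)\to I(y')$ if and only if $y'=y+\ve_A$ for some $A\subseteq\{1,\ldots,d\}$. An oriented $(d+1)$-cycle uses each $f_k$ once. If we start it just after $f_0$, its labels therefore satisfy $I_a\to I_b$ for all $a<b$.

Conversely, suppose $y$ and $y+\ve_A$ are vertices, with $A$ a nonempty proper subset of $\Z/(d+1)$. Choose $k\in A$ with $k-1\notin A$. Then $y_{k-1}\geq1$, so $y+\ve_k$ is a vertex. By induction there is a path from $y$ to $y+\ve_A$ using each $f_k$, $k\in A$, once. Hence the labels in any instance of (R2) or (R3) lie in order on a cycle.

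So, by \eqref{eq:tri}, (R1)--(R3) are the commutation relations together with the cases $\ell=2,3$ of \eqref{eq:grant}. They imply the other cases, because $a_1*a_2$ commutes with $a_3,\ldots,a_\ell$ and so
\[ a_1a_2\cdots a_\ell a_1=a_2(a_1*a_2)a_3\cdots a_\ell a_1=a_2\cdots a_\ell(a_1*a_2)a_1=a_2\cdots a_\ell a_1a_2.\qedhere \]
\end{proof}

\subsection{Symmetric powers of polynomials}

Identify $\C^e$ with the space of monic polynomials $q=\prod_{i=1}^e(x-x_i)$. For a polynomial $p$, define $p^{(e)}:\C^e\to\C$ by $p^{(e)}(q)=\sum p(x_i)$. Thus $f_{e,n}=(x^{n+1})^{(e)}$.

\begin{lemma}\label{lem:crit}
The critical points of $p^{(e)}$ are the monic divisors $q$ of $p'$ of degree $e$. Suppose the roots $\xi$ of $p'$ have multiplicities $n_\xi$ in $p'$ and $e_\xi$ in $q$. Then, up to a constant, the germ of $p^{(e)}$ at $q$ is $\bigoplus_\xi f_{e_\xi,n_\xi}$. A deformation of $p$ induces, in suitable coordinates, a deformation $\bigoplus_\xi p_\xi^{(e_\xi)}$ with $p_\xi$ monic of degree $n_\xi+1$.
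\end{lemma}
\begin{proof}
The derivative of $p^{(e)}$ in the direction $\dot q$ is $-\frac1{2\pi i}\oint p'\dot q\,q^{-1}dx$. This vanishes for all $\dot q$ of degree less than $e$ exactly when $q$ divides $p'$. Near $q$, the space $\C^e$ is a product of symmetric powers of small discs around the points $\xi$. On each disc a deformation of $p$ becomes a monic polynomial of degree $n_\xi+1$ after a change of coordinate, depending holomorphically on the parameters. These changes induce changes of coordinates on the symmetric powers.
\end{proof}

In particular $f_{e,n}$ has an isolated singularity with Milnor number $\binom ne$. We call $\bigoplus_a f_{e_a,n_a}$ the \emph{Gepner sum} of $P=\prod_aP(e_a,n_a)$. Its Milnor number is $|P|$. A summand with $e_a=0$ or $e_a=n_a$ is nondegenerate and affects none of our groups, so we discard such summands whenever they arise.

\section{Extending braid monodromy}

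\subsection{A sheaf of homomorphisms}

We use \cite{agv} for standard facts about unfoldings. Let $f$ be an isolated hypersurface singularity with Milnor number $\mu$. Let $(F_b)_{b\in S}$ be an unfolding over a small ball which becomes versal when constants are added. It need not be minimal, so we may assume it contains any given deformation of $f$. Let $\Sigma_b$ be the set of critical values of $F_b$, and put
\[ G(f)=\pi_1\{(b,z)\in S\times\C: z\notin\Sigma_b\}. \]
Base points in the $z$-plane are always taken far down the imaginary axis.

Let $B\subset S$ be the hypersurface where $|\Sigma_b|<\mu$, and let $j$ be the inclusion of its complement. Fix a group $H$. The sets
\[ \cL_b=\Hom(\pi_1(\C\setminus\Sigma_b),H) \]
form a locally constant sheaf $\cL$ on $S\setminus B$. We put $\cH=j_*\cL$.

We use the theorem of Zariski and van Kampen in the following form. Consider the complement of a hypersurface in $(\text{ball})\times\C$ defined by a monic polynomial in $z$. Its fundamental group is the quotient of that of a general fibre obtained by making the braid monodromy act trivially. Hence
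\[ \cH_0=\Hom(G(f),H). \]
As $B$ does not disconnect any connected open set, $\cH$ satisfies the identity theorem: two sections of a pullback of $\cH$ to a connected space are equal if they agree at one point.

\begin{lemma}\label{lem:stalk}
Suppose the critical values of $F_b$ are real. A germ in $\cH_b$ is the same as a homomorphism $G(F_b,x)\to H$ for each critical point $x$, such that distinct critical points with the same value give commuting images.
\end{lemma}
\begin{proof}
Join a small disc around each critical value to the base point by a path which starts vertically downwards. For general $b'$ near $b$, the group $\pi_1(\C\setminus\Sigma_{b'})$ is the free product of the groups of the punctured discs, and the local monodromy preserves each factor. By openness of versality, the discriminant complement near $(b,z)$ is, up to a smooth factor, the product of those of the critical points with value $z$.
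\end{proof}

The same argument shows that $\cH$ is locally constant along any family in which the number of critical values is constant and the germs at the critical points are holomorphically trivial up to constants.

\subsection{A Hartogs principle}

The next result is a local topological relative of the connectedness theorems of Grothendieck and Deligne; see \cite{fl}. Nothing is assumed about the position of $\varphi$, and in our main application its image will usually lie inside $B$.

\begin{theorem}\label{thm:hartogs}
Let $\varphi:(\C^2,0)\to(S,0)$ be holomorphic. Every section of $\varphi^{-1}\cH$ over a punctured ball agrees, near the origin, with the pullback of a germ in $\cH_0$.
\end{theorem}
\begin{proof}
Let $\delta=0$ be an equation of $B$. The map $\Phi(y,b)=\varphi(y)+b$ is a submersion. So $\Phi^{-1}\cH$ is the direct image of a locally constant sheaf on the complement of $B'=\{\delta\circ\Phi=0\}$, and its stalk at the origin is $\cH_0$. We regard the given section $\sigma$ as a section of this sheaf along $\{y\neq0,\ b=0\}$.

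Choose $b_0$ with $\delta(tb_0)\not\equiv0$, and write
\[ \delta(\varphi(y)+tb_0)=t^m\delta_0(y)+O(t^{m+1}),\qquad\delta_0\not\equiv0. \]
After a linear change of $y$, there is a small closed bidisc $D=\{|y_1|\leq r_1,\ |y_2|\leq r_2\}$ such that $\delta_0$ has no zero in $D$ with $|y_2|=r_2$. By compactness, $\sigma$ extends from $\partial D\times\{0\}$ to an open neighbourhood $N$. For small $\epsilon>0$, and then for small $\eta>0$, put
\[ R=\{(y,\epsilon y_2b_0+b'): y\in D,\ |b'|<\eta\}. \]
This is a neighbourhood of the origin with two properties. First, $B'$ does not meet the part of $R$ where $|y_2|=r_2$. Second, the connected set $R'=R\cap\{|y_1|>r_1-\eta\}$ lies in $N$.

By the first property, $B'\cap R$ is defined by a Weierstrass polynomial in $y_2$ with coefficients depending on $(y_1,b')$. Hence $\pi_1(R\setminus B')$ is generated by loops in one general $y_2$-disc. We can take this disc inside $R'$. So $\sigma|_{R'}$ is invariant under all of $\pi_1(R\setminus B')$, and it extends over $R$.

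The set $R$ contains the disc $\{y_2=0,\ b=0\}$, which joins $R'$ to the origin. By the identity theorem, the extension agrees with $\sigma$ along the punctured disc, and so on a small punctured ball.
\end{proof}

\begin{corollary}\label{cor:tree}
Suppose there are finitely many lines through the origin in $\C^2$ such that $\varphi^{-1}\cH$ is locally constant on their complement and on each punctured line. Let $T\subset\C^2\setminus\{0\}$ be a small compact tree which maps injectively to $\mathbb{P}^1$ and meets each of the lines. Then every section of $\varphi^{-1}\cH$ over $T$ comes from a germ in $\cH_0$.
\end{corollary}
\begin{proof}
The section extends to a neighbourhood of $T$. By moving along the fibres of $\C^2\setminus\{0\}\to\mathbb{P}^1$, we can isotope $T$ into a general affine line. In that line, a neighbourhood of $T$ carries the whole fundamental group of the complement of the given lines. So the section extends over their complement in the ball. It extends at one point of each punctured line, and hence, by local constancy, at every point. Now apply Theorem \ref{thm:hartogs}.
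\end{proof}

\subsection{A Sebastiani--Thom theorem}

\begin{theorem}\label{thm:st}
Let $f$ and $g$ be isolated hypersurface singularities, with unfoldings over $S$ and $S'$ as above and critical values $\Sigma_b$ and $\Sigma'_{b'}$. The natural map
\[ \pi_1\{(b,b',z)\in S\times S'\times\C: z\notin\Sigma_b+\Sigma'_{b'}\}\longrightarrow G(f\oplus g) \]
is an isomorphism.
\end{theorem}
\begin{proof}
If $f$ or $g$ is nondegenerate then the family is versal, so assume neither is. Let $\cL$ and $\cH$ be the sheaves of $f\oplus g$. For general $(b,b')$ the sums of critical values are distinct, so both groups are quotients of the same free group. We must show that a section $\sigma$ of $\cL$ over the general part of $S\times S'$ comes from $\cH_0$.

By openness of versality, the germs at distinct critical points deform independently. So, outside a subset $Z$ of codimension two in $S\times S'$, at most one of the following occurs:
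\begin{itemize}
\item two nondegenerate critical points of one summand have the same value;
\item one summand has an $A_2$ point;
\item $v_1+v_1'=v_2+v_2'$ for one pair of values $v_1\neq v_2$ in $\Sigma_b$ and one pair $v_1'\neq v_2'$ in $\Sigma'_{b'}$.
\end{itemize}
In each case the critical values of the sum collide in disjoint pairs. The local monodromy in $S\times S'$ acts on each pair by three half twists in the second case, and by two half twists otherwise. So $\sigma$ satisfies a braid relation or a commutation relation on each pair. These are the defining relations of the local groups in the versal unfolding. Thus $\sigma$ extends to a section of $\cH$ over $(S\times S')\setminus Z$.

Apply Theorem \ref{thm:hartogs} to a general plane, which meets $Z$ at most in the origin. By the identity theorem, the resulting germ restricts to $\sigma$.
\end{proof}

\section{Presentations for Gepner sums}

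Fix $P=\prod_aP(e_a,n_a)$ with $0<e_a<n_a$, and let $f$ be its Gepner sum.

\subsection{Chambers and tuples}

Let $\cP_n$ be the space of monic polynomials of degree $n+1$, up to translation of the variable. We recall some classical facts \cite{loo}.

The map sending $p\in\cP_n$ to its unordered critical values is finite, and it is a covering where the values are distinct. A \emph{chamber} is a component of the set where their real parts are distinct. It is parametrized by the convex set $\re v_1<\cdots<\re v_n$, and the parametrization extends continuously to the closure.

Vertical paths give loops around the $v_i$, which we orient so that their product from left to right is a large circle. The monodromy of $p$ along these loops is a sequence of $n$ transpositions of $\Z/(n+1)$ whose product is a fixed cycle $\gamma$. Chambers correspond bijectively to such sequences. We number the sheets so that $\gamma(j)=j-1$. The \emph{standard chamber} is the one with sequence
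\[ (0,1),\ (0,2),\ \ldots,\ (0,n). \]
Crossing the wall $\re v_i=\re v_{i+1}$ changes terms $i$ and $i+1$ by one of the Hurwitz moves
\[ (a,b)\mapsto(aba^{-1},a)\qquad\text{or}\qquad(a,b)\mapsto(b,b^{-1}ab). \]
When consecutive critical values collide, the critical points merge according to the cycles of the product of their transpositions.

Now let $\cP=\prod_a\cP_{n_a}$, whose chambers are products of chambers. For $p=(p_a)\in\cP$ put $F_p=\bigoplus_ap_a^{(e_a)}$. This is a deformation of $f$ of positive weight, so we may rescale any $p$ to lie as close to the origin as we like. We do this without comment. In a chamber, the critical points of $F_p$ are labelled by $P$. The value $v_I$ at the point labelled $I$ is the sum of the critical values selected by $I$. We call $p$ \emph{general} if $F_p$ has $|P|$ distinct critical values.

\begin{lemma}\label{lem:chamber}
Let $p_0\in\cP$ have real critical values, and let $C$ be a chamber with $p_0$ in its closure. Let $\sigma$ be a section of $\cL$ over the general points of $\cP$ near $p_0$.
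\begin{itemize}
\item[(i)] The value of $\sigma$ on the vertical loop around $v_I$ is the same at all points of $C$ near $p_0$ where the real parts of the $v_J$ are distinct. We call the resulting element of $H^P$ the \emph{tuple} of $\sigma$ on $C$.
\item[(ii)] If $p_0$ is the origin, then entries with incomparable labels commute.
\item[(iii)] Suppose $v_i=v_{i+1}$ in some factor of $p_0$. A Hurwitz move at $i$ changes the tuple by the same move on each pair of entries labelled $K+i$ and $K+(i+1)$, and fixes the other entries. Each such pair commutes if the two transpositions are disjoint, and braids otherwise.
\end{itemize}
\end{lemma}
\begin{proof}
Consider a general point of a hyperplane $\re v_I=\re v_J$ in $C$. No three vertices of a cube are collinear, so the values with equal real part form disjoint pairs, each with difference $\pm(v_I-v_J)$. By changing only imaginary parts, we reach a point where these pairs collide. The monodromy around this point is a full twist on each pair, so the entries in each pair commute. Crossing the hyperplane therefore changes no entry, which proves (i).

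If $I$ and $J$ are incomparable then this hyperplane meets $C$ arbitrarily near the origin. This proves (ii).

At a general point of the wall $\re v_i=\re v_{i+1}$, the values with equal real part are exactly the pairs in (iii). This gives the transformation rule. Repeating the move twice if the transpositions are disjoint, or three times if not, returns us to $C$. As $\sigma$ is single-valued, the last statement follows.
\end{proof}

Call $t=(t_I)\in H^P$ \emph{flat} if it is the tuple, on the standard chamber, of a section of $\cL$ over the general points of $\cP$ near the origin. Call it \emph{admissible} if this section comes from $\cH_0$. So admissible tuples are flat, and they are the same as homomorphisms $G(f)\to H$.

We will use two sequences of Hurwitz moves from the standard chamber. The \emph{right slide} at $k$ replaces
\[ (0,k),(0,k+1)\quad\text{by}\quad(0,k+1),(k,k+1), \]
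and then moves $(k,k+1)$ to the right. The \emph{left slide} replaces the same pair by $(k,k+1),(0,k)$, and then moves $(k,k+1)$ to the left. We call $(k,k+1)$ the \emph{chord}. After the first move it only passes transpositions disjoint from it.

Think of a label as a selection of terms from the current sequence. By Lemma \ref{lem:chamber}(iii), the entries at every stage of a slide are as follows:
\begin{equation}\label{eq:slide}
\begin{array}{lll}
\{(0,j)\}_{j\in I} & \text{has entry }t_I;&\\[2pt]
\{(0,j)\}_{j\in K}\text{ with the chord} & \text{has entry }m^k_K & \text{if }k,k+1\notin K,\\[2pt]
 & \text{and entry }t_{K\cup\{k,k+1\}} & \text{otherwise.}
\end{array}
\end{equation}

\subsection{The relations hold}

\begin{proposition}\label{prop:hold}
Every flat tuple satisfies (R1)--(R3).
\end{proposition}
\begin{proof}
Follow two entries as the chord moves to the right, and let $X$ and $Y$ be their changing labels in $P$. We claim that the entries commute if $X\not\geq Y$ at one stage and $X\not\leq Y$ at a later one. By Lemma \ref{lem:chamber}(ii) we may assume that $X$ and $Y$ are always comparable. Then their order is reversed at some step, where two positions $i$ and $i+1$ are exchanged. This forces them to be $K+i$ and $K+(i+1)$ for some $K$, and Lemma \ref{lem:chamber}(iii) proves the claim. There is a symmetric statement for moves to the left. We now derive three commutation rules.

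\emph{(a) If $k,k+1\notin I$ and $k,k+1\notin K$, then $t_I$ commutes with $m_K$.}
After the first move of the right slide, $m_K$ has label $K+(k+1)$ and $t_I$ has label $I$. When the chord reaches the last position, the label of $m_K$ contains $n$ and that of $t_I$ does not. So the claim applies if $K+(k+1)\not\geq I$. In the same way, the left slide deals with the case $K+k\not\leq I$. One of these cases occurs, since $I$ is neither $K+k$ nor $K+(k+1)$.

\emph{(b) If $I<J$, with $k,k+1\in I$ and $k\notin J$, then $t_I$ commutes with $t_J$.}
After the first move of the right slide, $t_I$ has label $I$. The label $J'$ of $t_J$ is obtained by replacing $k+1$, if present, by $k$. We cannot have $J'\leq I<J$, since $J'$ is equal to $J$ or covered by it, and $I\neq J'$. The first label contains the chord and the second does not, so the claim applies.

\emph{(c) If $I\to K+k$ and $I\to K+(k+1)$, with $I\neq K+k$, then $t_I$ commutes with $m_K$.}
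Interlacing gives $k+1\notin I$. By (a) we may assume $k\in I$. After the first move of the left slide, $m_K$ has label $K+k$, and $t_I$ has the label obtained by replacing $k$ by $k+1$. The latter is larger than $K+k$ in that place and smaller in some other place. So Lemma \ref{lem:chamber}(ii) applies.

Recall that $m_K$ conjugates $t_{K+k}$ to $t_{K+(k+1)}$. For (R2), choose a saturated chain $I<J_1<\cdots<J_m=J$. By Lemma \ref{lem:chamber}(iii), $t_I$ braids with $t_{J_1}$. By (c), each $t_{J_b}$ is conjugate to the next by an element commuting with $t_I$. So $t_I$ braids with $t_J$.

For (R3), choose a saturated chain $J<K_1<\cdots<K_m=K$. By (c), $t_I$ commutes with $t_J*t_{K_1}$. Also by (c), each $t_{K_b}$ is conjugate to the next by an element commuting with both $t_I$ and $t_J$. So $t_I$ commutes with $t_J*t_K$.

For (R1), we may assume $I<J$ by Lemma \ref{lem:chamber}(ii). In some factor we have $j_a\geq i_{a+1}$ for some $a$, and we take the least such $a$. Then $J$ has no element $j$ with $i_a\leq j<i_{a+1}$. By (a), we can raise $i_a$ step by step to $i_{a+1}-1$ while conjugating $t_I$ by elements which commute with $t_J$. We still have $I<J$, and now (b) applies.
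\end{proof}

\subsection{The relations suffice}

\begin{proposition}\label{prop:suffice}
Every tuple $t\in H^P$ satisfying (R1)--(R3) is admissible.
\end{proposition}

We use induction on $|P|$. If $|P|\leq2$ then $f$ has type $A_1$ or $A_2$, and the statement is the usual presentation of $\Z$ or of the braid group on three strands.

The inductive hypothesis is used as follows. Choose a factor $P(e,n)$ and an integer $m$ with $1\leq m<n$. Consider the point in the closure of the standard chamber where, in this factor, the first $m$ critical values are $-1$ and the others are $0$, and where all other factors are undeformed. We call it the \emph{$m$-th splitting point}.

By Lemma \ref{lem:crit}, the function at this point has one critical point for each possible size $i$ of $I\cap\{1,\ldots,m\}$. Its value is $-i$, and its germ is the Gepner sum obtained by replacing $P(e,n)$ by $P(i,m)\times P(e-i,n-m)$. There are at least two such points, so each has Milnor number less than $|P|$. The transpositions in each of the two blocks have a common point, so the local polynomials lie in standard chambers after rotating their coordinates. Interlacing of labels with a given $i$ is interlacing in each block. So the corresponding parts of $t$ satisfy (R1)--(R3), and are admissible by induction. By Lemma \ref{lem:stalk}, we obtain:
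\begin{equation}\label{eq:split}
\text{at each splitting point, $\cH$ has a germ with tuple $t$ on the standard chamber.}
\end{equation}

We will extend such a germ along a tree as in Corollary \ref{cor:tree}. Along each edge the critical values will be real and will stay distinct, so the tuple on an adjacent chamber does not change. If two critical points acquire the same value at the end of an edge, without merging, then Lemma \ref{lem:stalk} says that the section extends provided their entries commute. The germ given by Corollary \ref{cor:tree} will have tuple $t$, since a splitting point can be scaled to the origin within the closure of the standard chamber.

\begin{proof}[Proof when all $n_a=2$]
There are at least two factors. Deform the first two by $x^3-3ux$ and $x^3-3vx$, and leave the others undeformed. The critical values are $\pm2u^{3/2}\pm2v^{3/2}$. So the lines in Corollary \ref{cor:tree} are given by $u=0$, $v=0$ and $u^3=v^3$.

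Start at the splitting point on $v=0$. Keeping $u$ fixed, follow each of the three rays $v^3>0$ until $v^3=u^3$. These rays lie in the three chambers of the second factor. Write labels as $ijX$, with $i,j\in\{1,2\}$, and put $m_{iX}=t_{i1X}*t_{i2X}$. On the three rays, the entries labelled $i1X$ and $i2X$ are
\[ (t_{i1X},t_{i2X}),\qquad(t_{i2X},m_{iX}),\qquad(m_{iX},t_{i1X}). \]
At the end of each ray, the points with labels $12X$ and $21Y$ acquire the same value. So we need, for all $X$ and $Y$,
\[ [t_{12X},t_{21Y}]=[m_{1X},t_{22Y}]=[t_{11X},m_{2Y}]=1. \]
These follow from (R1) and Lemma \ref{lem:comm}. Finally, from the end of the ray in the standard chamber, shrink $u$ to $0$. The section extends there by \eqref{eq:split}. This gives the required tree.
\end{proof}

\begin{proof}[Proof when some $n=n_a$ is at least $3$]
We deform only this factor, by the polynomials
\[ p(x)=(n+1)\int_0^x\xi^{n-2}(\xi-u)(\xi-v)\,d\xi. \]
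This defines a map $\varphi$ with $\varphi(u,v)=\varphi(v,u)$. The critical values of $F_p$ lie in $\{0,\ p(u),\ p(v),\ p(u)+p(v)\}$. Put $r=v/u$ and $\alpha=(n-1)/(n+1)$. Direct calculation gives
\[ \kappa(r):=\frac{p(v)}{p(u)}=r^n\,\frac{1-\alpha r}{r-\alpha},\qquad
\frac{\kappa'(r)}{\kappa(r)}=\frac{-n\alpha(r-1)^2}{r(1-\alpha r)(r-\alpha)}. \]
So $\kappa$ has degree $n+1$ and is ramified only at $0$, $1$ and $\infty$. The lines in Corollary \ref{cor:tree} are those where $\kappa\in\{0,\infty,1,-1\}$. They are given by:
\begin{itemize}
\item the zeros $r=0$ and $r=1/\alpha$, and the poles $r=\infty$ and $r=\alpha$;
\item the point $r=1$ and $n-2$ other points with $\kappa=1$;
\item $n+1$ points with $\kappa=-1$.
\end{itemize}

\emph{The tree.} We define chambers $L_k$ and $R_k$ for $1\leq k\leq n$.
\begin{itemize}
\item $L_1$ has sequence $(0,2),(1,2),(0,3),\ldots,(0,n)$, and $L_2$ is standard. For $k\geq3$, we obtain $L_k$ by sliding the chord $(k-1,k)$ left to the second position.
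\item $R_n$ is standard. For $k<n$, we obtain $R_k$ by sliding the chord $(k,k+1)$ right to the last position.
\end{itemize}
Let $\lambda_k$ and $\rho_k$ be the arcs in the closures of $L_k$ and $R_k$ with critical values
\[ \lambda_k:\ (-1,-\kappa,0,\ldots,0),\quad0\leq\kappa\leq1;\qquad
\rho_k:\ (-1,0,\ldots,0,-\kappa),\quad-1\leq\kappa\leq0. \]
On each arc, the $n-2$ transpositions belonging to the displayed zeros all move the sheet $0$. So they give a single critical point of multiplicity $n-2$, which we place at the origin. Thus the arcs lie in our family, with $p(u)=-1$ and $p(v)=-\kappa$. Their images on the $r$-line are distinct, as their monodromy permutations are not related by a rotation of $\Z/(n+1)$.

The arcs with $k\geq2$ start at the first splitting point, where $r=0$. The arcs $\lambda_1$ and $\rho_1$ start at $r=1/\alpha$, because $(1,2)$ is disjoint from $(0,3),\ldots,(0,n)$. The arcs $\lambda_1$ and $\lambda_2$ end at the second splitting point, where $r=1$. The other $\lambda_k$ do not, because their first two transpositions are disjoint. As $\kappa$ is unramified elsewhere over $[-1,1]$, there are no further intersections. So these arcs form a tree containing both zeros of $\kappa$, all points with $\kappa=1$, and $n$ points with $\kappa=-1$.

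Now add the mirror images of $\lambda_2$, $\lambda_1$ and $\rho_1$ under $(u,v)\mapsto(v,u)$. They are attached at $r=1$, their interiors lie in $|\kappa|>1$, and they contain both poles. The mirror image of $\rho_1$ ends at a point with $\kappa=-1$, from which letting $\kappa$ decrease to $-\infty$ leads to $r=\alpha$. From the end of any $\rho_k$ the same process leads to $u=0$, since the first transposition moves the sheet $0$. So we have found the remaining point with $\kappa=-1$, and the resulting tree satisfies the hypotheses of Corollary \ref{cor:tree}.

\emph{The section.} Start with the germ \eqref{eq:split} at the first splitting point. For $k\geq2$, the slides leading to $L_k$ and $R_k$ do not involve the first position. So the tuples of this germ on these chambers are given by \eqref{eq:slide}.

At the end of $\lambda_k$, for $k\geq3$, the values $p(u)$ and $p(v)$ meet. The entries over $p(u)$ are the $t_I$ with $1\in I$ and $k\notin I$. The entries over $p(v)$ are the $m_K^{k-1}$ with $1\notin K$, and the $t_J$ with $1\notin J$ and $k-1,k\in J$. These two families commute by Lemma \ref{lem:comm}(ii).

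At the end of $\rho_k$, for $k\geq2$, the values $0$ and $p(u)+p(v)$ meet. The entries over $0$ are the $t_I$ with $1,k\notin I$. If $k<n$, the entries over $p(u)+p(v)$ are the $m_K^k$ with $1\in K$, and the $t_J$ with $1,k,k+1\in J$. They commute with the $t_I$ by Lemma \ref{lem:comm}(i). If $k=n$, they are the $t_J$ with $1,n\in J$, and (R1) applies.

At the end of $\lambda_2$ the section extends by \eqref{eq:split}. Its tuple on $L_1$ is given by \eqref{eq:slide} with $k=1$, and we follow $\lambda_1$ back to $r=1/\alpha$. Two collisions occur there. The meeting of $0$ and $p(v)$ requires $t_I$ to commute with $m_K^1$ whenever $1,2\notin I$. The meeting of $p(u)$ and $p(u)+p(v)$ requires $t_I$ to commute with $t_J$ whenever $1\notin I$, $2\in I$ and $1,2\in J$. Both hold by Lemma \ref{lem:comm}(i).

The germ at $r=1/\alpha$ then has tuple \eqref{eq:slide} on $R_1$. At the end of $\rho_1$ we need $t_I$ to commute with $t_J$ whenever $1,2\notin I$ and $1,2\in J$. This is Lemma \ref{lem:comm}(i) again.

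Since $\varphi(u,v)=\varphi(v,u)$, the same germs define the section on the mirror arcs. So we have a section over the whole tree, and Corollary \ref{cor:tree} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:pres}
Let $f$ be the Gepner sum of $P$, and let $X_P$ be the set of $p\in\cP$ for which $0$ is not a critical value of $F_p$. The vertical loops in the standard chamber induce isomorphisms
\[ \B(P)\cong\pi_1(X_P)\cong G(f). \]
\end{theorem}
\begin{proof}
By absorbing $z$ into a constant term, we see that the discriminant complement in $\cP\times\C$ is $X_P\times\C$. It is weighted homogeneous, so its local and global fundamental groups agree. Hence homomorphisms $\pi_1(X_P)\to H$ are the same as flat tuples, while homomorphisms $G(f)\to H$ are the same as admissible tuples. By Propositions \ref{prop:hold} and \ref{prop:suffice}, both conditions are equivalent to (R1)--(R3). This holds for every group $H$.
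\end{proof}

\section{Applications to higher braid groups}

\subsection{Spaces of polynomials and duality}

\begin{theorem}\label{thm:artin}
Let $d\geq1$, $s\geq2$ and $n=d+s-1$. Let $X_e$ be the space of monic polynomials of degree $n+1$ for which no $e$ of the critical values have sum zero. Then
\[ G^d_s\cong\pi_1(X_d)\cong G(f_{d,n})\cong G^{s-1}_{d+1}. \]
\end{theorem}
\begin{proof}
Translating the variable shows that $X_e\cong X_{P(e,n)}\times\C$. So Theorem \ref{thm:pres} and Proposition \ref{prop:grant} give
\[ \pi_1(X_{s-1})\cong G^d_s\qquad\text{and}\qquad\pi_1(X_d)\cong G(f_{d,n})\cong G^{s-1}_{d+1}. \]
Let $V(p)$ be the sum of all the critical values of $p$, and put $\tilde p=p-V(p)/(s-1)$. This changes only the constant term of $p$, by an affine map of slope $-d/(s-1)$, so it is an automorphism of the space of monic polynomials. A sum of $s-1$ critical values of $\tilde p$ is minus the sum of the complementary $d$ critical values of $p$. So $X_d\cong X_{s-1}$.
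\end{proof}

Together with \cite[Theorem B]{gr}, this shows that $G(f_{d,d+s-1})$ acts on the derived category of $Z^d_s$, with meridians acting by spherical twists. It also tells us when the analogues of the symmetric groups are finite.

\begin{corollary}
For $s\geq2$, the quotient of $G^d_s$ by the squares of its generators is finite if and only if $d=1$, $s=2$, or $(d,s)=(2,3)$. In these cases $G^d_s$ is the Artin group of type $A_s$, $A_{d+1}$, or $D_6$, respectively.
\end{corollary}
\begin{proof}
The singularity $f_{d,d+s-1}$ has weights $q_i=i/(d+s)$, for $1\leq i\leq d$. It is simple exactly when $\sum(1-2q_i)=d(s-1)/(d+s)$ is less than $1$ \cite{sai}. This gives the listed cases, where the groups are known by \cite{br1}. In all other cases the quotient maps onto the monodromy group of a non-simple singularity in an odd number of variables, which is infinite \cite{agv}.
\end{proof}

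A remark in \cite[Section 4.3]{gr} gives $G^2_3$ as the braid group on seven strands. The corollary corrects this, as the Artin groups of types $A_6$ and $D_6$ are not isomorphic \cite{par}.

\subsection{Longest elements}

We use the notation of \cite[Section 4.7]{gr}. Adding $1$ to $y_0$, or to $y_d$, defines a homomorphism $G^d_{s-1}\to G^d_s$, written $g\mapsto g^\ell$ or $g\mapsto g^r$ respectively. The element $c_s$ is the product of all the generators, in any order compatible with the arrows other than $f_0$. The longest elements are defined by $w_0=1$ and $w_s=w_{s-1}^rc_s$. The rotation $\tau(y)=(y_d,y_0,\ldots,y_{d-1})$ sends $f_k$ to $f_{k+1}$, and so gives an automorphism of $G^d_s$.

\begin{lemma}\label{lem:shift}
For $g\in G^d_{s-1}$ we have $c_sg^\ell c_s^{-1}=g^r$.
\end{lemma}
\begin{proof}
Let $P=P(e,n)$, with $e=s-1$ and $n=d+s-1$. In terms of labels, we must show that $c_st_Ic_s^{-1}=t_J$ whenever $i_1=1$ and $J=\{i_2-1,\ldots,i_e-1,n\}$. The generators of $\B(P)$ form a flat tuple. We compute its value on one chamber in two ways.

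First rotate all the critical values through a full turn. With a suitable direction, this conjugates each entry by the ordered product of the entries, which is $c_s$. It likewise conjugates each transposition by $\gamma$, so it leads to the chamber $(n,0),(n,1),\ldots,(n,n-1)$.

We can also reach this chamber by bringing $(0,n)$ to the front, using the moves $(a,b)\mapsto(b,b^{-1}ab)$. This does not change entries whose label contains the moving transposition. So $t_J$ ends up with label $I$.
\end{proof}

\begin{theorem}\label{thm:longest}
We have $\tau(w_s)=w_s$ and $w_s^{-1}s_yw_s=s_{\tau(y)}$. Moreover $w_s^{d+1}=c_s^{d+s}$, and this element is central of infinite order.
\end{theorem}
\begin{proof}
The case $s=1$ is clear. We prove the first two statements by induction. Let $F$ be the ordered product of the generators with $y_0=0$. Only $f_0$ increases $y_0$, and only $f_1$ decreases it, so
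\[ c_s=c_{s-1}^\ell F\qquad\text{and}\qquad\tau(c_s)=F\,\tau(c_{s-1})^\ell. \]
Lemma \ref{lem:shift} gives $w_s=c_sw_{s-1}^\ell$, and by induction $\tau(w_s)=w_{s-1}^\ell\tau(c_s)$. In the same way $w_{s-1}=c_{s-1}w_{s-2}^\ell=w_{s-2}^\ell\tau(c_{s-1})$. The element $w_{s-2}^{\ell\ell}$ involves only vertices with $y_0\geq2$, so it commutes with $F$. Hence
\[ w_s=c_{s-1}^\ell F\,w_{s-2}^{\ell\ell}\,\tau(c_{s-1})^\ell=c_{s-1}^\ell w_{s-2}^{\ell\ell}\,F\,\tau(c_{s-1})^\ell=\tau(w_s). \]
If $y_0\geq1$, then Lemma \ref{lem:shift} and induction give $w_ss_yw_s^{-1}=s_{\tau^{-1}(y)}$. Applying powers of $\tau$ gives the same formula for all $y$. In particular, $w_s^{d+1}$ is central. It has infinite order because all the relations are homogeneous.

It remains to compare the words $w_s\,\tau(w_s)\cdots\tau^d(w_s)$ and $c_s^{d+s}$. The letter $s_y$ occurs $y_j+1$ times in $\tau^j(w_s)$, so it occurs $d+s$ times in both words. Two such words are equal modulo the commutation relations if they agree on each pair of non-commuting letters \cite{cp}.

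Such a pair has the form $s_y,s_{y'}$, where $y'=y+\ve_A$ and $\emptyset\neq A\subseteq\{1,\ldots,d\}$. In $c_s^{d+s}$ these letters alternate, beginning with $s_y$. They also alternate in $\tau^j(w_s)$, beginning with $s_y$ exactly when $j\notin A$. The difference $y'_j-y_j$ is $1$ if only $j$ lies in $A$, is $-1$ if only $j+1$ does, and is $0$ otherwise. So the last of these letters in $\tau^j(w_s)$ is $s_{y'}$ exactly when $j+1\notin A$. Therefore they alternate throughout $w_s\,\tau(w_s)\cdots\tau^d(w_s)$, beginning with $s_y$.
\end{proof}

\end{document}
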